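# Local moduli spaces of generalized complex branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the branes near a compact brane in an arbitrary generalized complex manifold, modulo small Hamiltonian isotopies, form a finite-dimensional complex analytic space. We identify the $L_\infty$ algebra that controls this space. We also show that the obstructions to deforming any brane lie in its second Lie algebroid cohomology, which settles a problem left open by Collier.

## 1. Introduction

Let $M$ be a $2n$-manifold with a closed 3-form $H$. Let $J$ be a generalized complex structure on $E=TM\oplus T^*M$, with $+i$-eigenbundle $L$. A *brane* [Gu] is a closed submanifold $S$ with a real 2-form $F$ such that $dF=H|_S$ and
$$\tau=\{X+\xi : X\in TS,\ \xi|_{TS}=\iota_XF\}$$
is $J$-invariant. Examples include complex submanifolds, Lagrangian submanifolds and the coisotropic A-branes of Kapustin and Orlov [KO]. The bundle $\ell=\tau_{\mathbb C}\cap L$ is a complex Lie algebroid of rank $n$ over $S$. Its complex $(\Omega^\bullet(\ell),d_\ell)$ is elliptic, with cohomology $H^\bullet(\ell)$.

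Fix a brane. Replace $M$ by a tubular neighbourhood $p:M\to S$ and apply a $B$-field transform, so that $H=0$ and $F=0$. A nearby brane is then a pair $b=(f,a)$, where $f:S\to M$ is an embedding, $a$ is a real 1-form on $S$, and $(f(S),da)$ is a brane. When $F$ is the curvature of a unitary line bundle, $a$ records the change of connection. The given brane is $b_0=(\mathrm{incl},0)$. We use the $C^\infty$ topology on pairs.

A complex function $h$ on $M$ has the generalized Hamiltonian field
$$e_h=d\operatorname{Re}h-J\,d\operatorname{Im}h .$$
A *Hamiltonian isotopy* moves a brane by the flow of a time-dependent $e_h$ and by reparametrizations of $S$. This includes the gauge transformations $a\mapsto a+dr$.

### Previous results

- Local moduli spaces are classical for complex submanifolds [Ko] and for Lagrangian submanifolds. Cavalcanti and Gualtieri [CG] proved a neighbourhood theorem for Lagrangian branes in stable generalized complex manifolds.
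- Koerber and Martucci [KM] identified the first-order deformations of a general brane with $H^1(\ell)$.
- Collier [Co] proved this rigorously and constructed the formal deformation functor. He showed that $H^2(\ell)=0$ implies formal unobstructedness for branes with *locally trivializable* deformations. Not every brane has this property, and he left the general case open.
- Bandiera and Manetti [BM] treated formal deformations of holomorphic coisotropic submanifolds.
- Bailey and Gualtieri [BG1] proved that the complex locus, which is the set of point branes, is a complex analytic space.
- Kirchhoff-Lukat and Zambon studied moduli of space-filling branes in symplectic 4-manifolds [KZ1] and deformations of coisotropic branes [KZ2].

To my knowledge, no local moduli space was known for a general brane, even in a symplectic manifold.

### New results

We assume neither regularity nor real analyticity of $J$ or of the brane.

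**Theorem A.** *Let $S$ be compact and connected. There exist a neighbourhood $W$ of $0$ in $H^1(\ell)$, a holomorphic map $\kappa:W\to H^2(\ell)$ with $\kappa(0)=0$ and $d\kappa(0)=0$, and a smooth family of real pairs $(b_t)_{t\in W}$ through $b_0$, with the following properties. Put $\mathcal M=\kappa^{-1}(0)$.*

1. *The pair $b_t$ is a brane if and only if $t\in\mathcal M$. The Kodaira–Spencer map of the family at $0$ is the identity.*
2. *There are a neighbourhood $\mathcal U$ of $b_0$ in the space of branes and a continuous map $T:\mathcal U\to\mathcal M$ with $T(b_t)=t$ for $t\in\mathcal M$. The map $T$ is constant along Hamiltonian isotopies in $\mathcal U$.*
3. *Every $b\in\mathcal U$ is Hamiltonian isotopic to $b_{T(b)}$. The isotopy stays in any prescribed neighbourhood of $b_0$ if $b$ is close enough to $b_0$.*
4. *A smooth family in $\mathcal U$ over a complex manifold has complex linear Kodaira–Spencer maps if and only if its composite with $T$ is holomorphic.*

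Let $\mathrm{Def}_{\mathbb R}$ be the functor of deformations of $b_0$ over real local Artin algebras, modulo Hamiltonian flows and reparametrizations. When $H=0$ and $F$ is a curvature form, this is the functor of [Co].

**Theorem B.**

1. *For every brane, compact or not, $H^2(\ell)$ is a complete obstruction space for $\mathrm{Def}_{\mathbb R}$. In particular, $H^2(\ell)=0$ implies unobstructedness.*
2. *Let $S$ be compact and connected. Then $\mathrm{Def}_{\mathbb R}(A)=\mathrm{Def}(A\otimes\mathbb C)$, where $\mathrm{Def}$ is an intrinsically defined functor pro-represented by $\widehat{\mathcal O}_{\mathcal M,0}$. The possibly non-reduced germ $(\mathcal M,0)$ is independent of all choices, up to isomorphism.*
3. *Under the same hypothesis, $\mathrm{Def}$ is controlled by an $L_\infty$ structure on $\Omega^\bullet(\ell)$. This is the homotopy fibre of the inclusion of differential graded Lie algebras*
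$$\ker\big(\Omega^\bullet(L)\to\Omega^\bullet(\ell)\big)[1]\subset\Omega^\bullet(L)[1].$$

Section 8 deduces rigidity, convergence and stability statements, and shows that $\mathcal M$ can have arbitrary singularities.

### Method

The starting point is the idea of Tortorella's deformation theory of Dirac–Jacobi structures [To], which builds on [LWX, Ro, FZ]. One writes a deformation as a graph with respect to a Lagrangian complement that need not be involutive. Involutivity then becomes a cubic Maurer–Cartan equation.

We fix the brane, move the ambient Dirac structure, and choose a complement adapted to the brane. The cubic equation becomes a Bianchi identity for the brane equation. Because the complement need not be involutive, we can work on an auxiliary space where the brane equation is holomorphic. That space is built from Bailey's local normal form [Ba], guided by the holomorphic stack picture of [BG2]. Kuranishi's method [Ku] then applies.

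Except in Theorem B(1), $S$ is compact and connected from now on.

## 2. Prebranes and moves

We write $\rho$ for the anchor, and use
$$\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X),\qquad [X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi .$$
A Dirac structure means a complex involutive Lagrangian subbundle.

**Lemma 1.** *For a compact connected brane, $H^0(\ell)=\mathbb C$. Hence $\|dh\|_{L^2}\le C\|d_\ell h\|_{L^2}$ for all functions $h$.*

*Proof.* The maps $\operatorname{Re},\operatorname{Im}:\ell\to\tau$ are real isomorphisms. So if $X_1,\dots,X_n$ are the anchors of a local frame of $\ell$, their real and imaginary parts span $TS$. Write $\sum[X_j,\bar X_j]=iY$ with $Y$ real, and choose a local section of $\ell$ whose anchor $X$ has $\operatorname{Im}X=Y$. If $d_\ell h=0$, then
$$\sum(X_j\bar X_j+\bar X_jX_j)h=iYh=-(\operatorname{Re}X)h .$$
This is a real elliptic equation with no term of order zero. By the strong maximum principle, $h$ is constant. The estimate follows from ellipticity. ∎

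A *prebrane* is a pair $b=(f,a)$ with $f:S\to M$ an embedding and $a$ a **complex** 1-form on $S$. Put
$$\tau_b=\{f_*X+\xi\in f^*E_{\mathbb C}: f^*\xi=\iota_Xda\},\qquad \ell_b=\tau_b\cap f^*L .$$
Call $b$ *compatible* if $\ell_b$ has rank $n$ everywhere. A real prebrane is compatible exactly when it is a brane.

Let $b$ be compatible. Define $(d_bh)(f_*X+\xi)=Xh$ and
$$Q_b=\Gamma(\ell_b^*)/d_bC^\infty(S,\mathbb C).$$
A tangent vector $\delta=(\delta f,\delta a)$ at $b$ has the *Kodaira–Spencer form*
$$\mathrm{ks}(\delta)(f_*X+\xi)=\xi(\delta f)+\delta a(X).$$
The Kodaira–Spencer map is $\delta\mapsto[\mathrm{ks}(\delta)]\in Q_b$. With $\mathrm{pr}(X+\xi)=(X,f^*\xi)$, we have
$$\mathrm{ks}(\mathrm{pr}\,e)=\langle e,\cdot\rangle|_{\ell_b},\qquad \mathrm{ks}(0,dh)=d_bh. \tag{1}$$

Let $\mathcal G$ be the group of compactly supported pairs $g=(\varphi,u)$, with $\varphi$ a diffeomorphism and $u$ a complex 1-form on $M$. It acts by
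$$g(f,a)=(\varphi f,\ a+f^*u),\qquad g(Y+\eta)=\varphi_*(Y+\eta+\iota_Ydu),$$
and $\tau_{gb}=g\tau_b$. A path in $\mathcal G$ has *velocity* $e=X+\xi$ if $\dot\varphi=X\circ\varphi$ and $\dot u=\varphi^*\xi$. Cartan's formula gives three facts:

- The action of the path on sections of $E_{\mathbb C}$ is generated by $-[e,\cdot]$.
- Modulo exact forms, a product of paths $gk$ has velocity $e_g+g\,e_k$.
- The differential of the action on prebranes satisfies
$$g_*\mathrm{pr}(e)=\mathrm{pr}(ge)+\big(0,\,d(u(\rho e))\big). \tag{2}$$

An *$L$-path* is a path in $\mathcal G$ that starts at the identity and has velocity $e_\sigma+dh_\sigma$ with $e_\sigma\in\Gamma(L)$. It preserves $L$, and its pointwise inverse is an $L$-path. Hamiltonian flows are $L$-paths, since $e_h-dh=-(J+i)\,d\operatorname{Im}h\in\Gamma(L)$.

A *move* is an operation
$$b\longmapsto b'=\phi^*(kb)+(0,dh),$$
where $k$ is the endpoint of an $L$-path, $\phi\in\mathrm{Diff}(S)$ and $h\in C^\infty(S,\mathbb C)$.

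**Lemma 2.** *Under a move, $b'$ is compatible if and only if $b$ is, and then $Q_b\cong Q_{b'}$ complex linearly. Suppose that $b$ and the move, including its $L$-path, depend smoothly on a real parameter $y$. Wherever $b$ is compatible, the isomorphism sends $[\mathrm{ks}(\partial_yb)]$ to $[\mathrm{ks}(\partial_yb')]$.*

*Proof.* The maps $k$ and $\phi$ identify $\ell_b$ with $\ell_{b'}$ and respect the anchors. This proves the first assertion.

Now apply the product rule to $\partial_yb'$. By (1) and (2), the term containing $\partial_yb$ has the asserted class. The terms containing $\partial_y\phi$ and $\partial_yh$ lie in $\mathrm{pr}(\tau_{b'})$ modulo exact forms, so they have class zero. By variation of constants, the $y$-velocity of $k=k_1$ is, modulo exact forms,
$$\int_0^1(k_1k_\sigma^{-1})\,\partial_ye_\sigma\,d\sigma\in\Gamma(L).$$
So this term also has class zero. ∎

**Lemma 3.** *A smooth path of branes is a Hamiltonian isotopy if and only if all its Kodaira–Spencer classes vanish.*

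*Proof.* Necessity follows from Lemma 2. Conversely, let $\mathrm{ks}(\dot b_\sigma)=d_{b_\sigma}h_\sigma$. By Lemma 1 and ellipticity, $h_\sigma$ can be chosen smooth in $\sigma$. Extend it from $f_\sigma(S)$ to $M$ with compact support. Let $g_\sigma$ be the flow of $e_{h_\sigma}$, and put $c_\sigma=g_\sigma^{-1}b_\sigma$.

By (1) and (2), $\mathrm{ks}(\dot c)=d_cr$ for a *real* function $r$. Hence $\dot c-(0,dr)=\mathrm{pr}(e)$, with $e$ real and orthogonal to $\ell_c$. Then $e$ is also orthogonal to $\bar\ell_c$, so $e\in\tau_c$. Writing $c=(f,a)$, we get $\dot c=(f_*X,\iota_Xda+dr)$ for a real vector field $X$ on $S$. Thus $c_\sigma$ changes only by reparametrizations and real exact forms. ∎

The next lemma is a version of Moser's argument.

**Lemma 4.** *To each prebrane $b$ that is $C^1$-close to $b_0$ one can assign an $L$-path $k_\sigma$ such that $R(b):=k_1b$ is real. The assignment is $C^\infty$-continuous and smooth in parameters. The path is constant if $b$ is real.*

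*Proof.* Fix a compactly supported cutoff $\chi$ equal to $1$ near $S$, and put
$$\beta=-\chi\,p^*\big((pf)^{-1}\big)^*\operatorname{Im}a .$$
Then $f^*\beta=-\operatorname{Im}a$, and $d\beta$ is uniformly small. So for $\sigma\in[0,1]$, the bundle $L_\sigma=(\mathrm{id},i\sigma\beta)L$ defines a generalized complex structure $J_\sigma$.

Let $g_\sigma$ be the real flow with velocity $-J_\sigma\beta$. Modulo exact forms, the path $(\mathrm{id},-i\sigma\beta)g_\sigma$ has velocity
$$-(\mathrm{id},-i\sigma\beta)(J_\sigma\beta+i\beta)\in\Gamma(L).$$
So it is an $L$-path. Its inverse $k_\sigma$ satisfies $k_1b=g_1^{-1}(f,\operatorname{Re}a)$, which is real. ∎

## 3. The brane equation and its Bianchi identity

In this section $D$ is any Dirac structure on a manifold $Z\supset S$. Put $\tau_0=T_{\mathbb C}S\oplus N^*_{\mathbb C}S$, and assume that $\ell=\tau_0\cap D$ has constant rank $n$. Sections that lie in $\tau_0$ along $S$ are closed under the bracket, so $\ell$ is a Lie subalgebroid of $D$.

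Choose a splitting $\tau_0=\ell\oplus\tau'$. Near $S$ there is a Lagrangian complement $C$ of $D$ that contains $\tau'$. Indeed, $\tau'\cap D=0$ implies that $\tau'^\perp+D$ is the whole bundle. So along $S$ there is a complement $C_1$ of $D$ with $\tau'\subset C_1\subset\tau'^\perp$. Extend it off $S$, define $A:C_1\to D$ by $\langle Ac,c'\rangle=\langle c,c'\rangle$ for $c,c'\in C_1$, and take $C=(1-A/2)C_1$. By a rank count, $\tau'$ is the annihilator of $\ell$ in $C$.

A Dirac structure $D'$ near $D$ is the graph of a form $\varepsilon\in\Omega^2(D)$, viewed as a map $D\to C$. Define
$$m(D')=-\varepsilon|_{\wedge^2\ell}\in\Omega^2(\ell).$$

**Lemma 5.**

1. *Projection to $D$ identifies $D'\cap\tau_0$ with the kernel of $m(D'):\ell\to\ell^*$.*
2. *If $g_\sigma$ is the flow of a section $e$, then $\frac d{d\sigma}\big|_0m(g_\sigma^{-1}D)=d_\ell\big(\langle e,\cdot\rangle|_\ell\big)$.*
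3. *We have $d_\ell\,m(D')=B_\varepsilon\,m(D')$. Here $B_\varepsilon$ is a linear first-order operator on $S$ whose coefficients are polynomials, without constant term, in the 1-jet of $\varepsilon$ along $S$.*

*Proof.* (1) We have $u+\varepsilon u\in\tau_0$ exactly when $u\in\ell$ and $\varepsilon u\in\tau'$.

(2) For $u,v\in\Gamma(D)$, the Courant axioms give
$$\dot\varepsilon(u,v)=\langle[e,u],v\rangle=-\rho(u)\langle e,v\rangle+\rho(v)\langle e,u\rangle+\langle e,[u,v]\rangle .$$
This is $-(d_D\langle e,\cdot\rangle)(u,v)$. Restrict it to $\ell$.

(3) The claim is local. Take a frame $u_j$ of $D$ whose first $n$ members span $\ell$ along $S$, and let $c^j$ be the dual frame of $C$. The $c^j$ with $j>n$ span $\tau'$. Let $\Upsilon$ be the tensor whose components in this frame are $\langle[\cdot,\cdot],\cdot\rangle$. It is totally skew, and along $S$ it vanishes on $\wedge^3\tau_0$.

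Put $\hat u_i=u_i+\sum_j\varepsilon_{ij}c^j$. By the Leibniz rules, the involutivity condition $\langle[\hat u_i,\hat u_j],\hat u_k\rangle=0$ is the cubic Maurer–Cartan equation
$$\sum_{\rm cyc}\rho(\hat u_i)\varepsilon_{jk}+\Upsilon(\hat u_i,\hat u_j,\hat u_k)=0 .$$
Restrict to $S$ and take $i,j,k\le n$. Write $\hat u_i=u_i+y_i+z_i$, where $y_i=\sum_{j>n}\varepsilon_{ij}c^j$ lies in $\tau'$ and $z_i=\sum_{j\le n}\varepsilon_{ij}c^j$ is linear in $m=m(D')$.

The terms linear in $\varepsilon$ add up to $-d_\ell m$. The remaining terms are of three kinds:

- The terms $\rho(y_i)\varepsilon_{jk}$ are derivatives of $m$ along $S$, with coefficients linear in $\varepsilon$.
- The terms $\rho(z_i)\varepsilon_{jk}$ are multiples of $m$ by first derivatives of $\varepsilon$.
- Every other nonzero $\Upsilon$-term contains some $z$, because $\Upsilon$ vanishes on $\wedge^3\tau_0$, and also a further factor of $\varepsilon$.

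Each kind has the required form. ∎

## 4. A fibrewise holomorphic chart

We use the local classification of Abouzaid–Boyarchenko [AB] and Bailey [Ba]: *near any point, a generalized complex manifold is isomorphic, by a diffeomorphism and a $B$-field transform, to the product of a symplectic manifold and a holomorphic Poisson manifold.*

It follows that there are local complex coordinates $z^j$ and a frame $\epsilon_j,e_a$ of $L$ with
$$\rho(\epsilon_j)=\partial_{\bar z^j},\quad \rho(e_a)=\rho_a^j\partial_{z^j},\quad[\epsilon_j,\epsilon_k]=[\epsilon_j,e_a]=0,\quad[e_a,e_b]=C_{ab}^ce_c, \tag{3}$$
where $\rho_a^j$ and $C^c_{ab}$ are holomorphic. On a factor with holomorphic Poisson tensor $\pi$, use the frame $\partial_{\bar z^j}$, $dz^a+\pi(dz^a)$. On the symplectic factor the anchor $L\to T_{\mathbb C}$ is an isomorphism, so any complex coordinates will do.

These local complex structures need not glue. We glue maps from a ball instead.

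Let $\mathbb B\subset\mathbb C^N$ be the closed unit ball, with coordinates $w^j$, and put $Y_j=\partial_{\bar w^j}$. A *holomorphic ball* is a smooth map $f:\mathbb B\to M$ together with a Lie algebroid morphism $\lambda:T^{0,1}\mathbb B\to L$ over $f$.

**Proposition 6.** *For some $N$ there is a smooth family of holomorphic balls $(f_x,\lambda_x)_{x\in S}$ such that $f_x(0)=x$ and each $f_x$ is a submersion.*

*Proof.* **Step 1: the local equation.** In a chart (3), the $\epsilon_j$-component of $\lambda$ must be $\bar\partial\bar f^j$. Let $\alpha^a\in\Omega^{0,1}(\mathbb B)$ be its $e_a$-component. Then $u=(f,\alpha)$ is a holomorphic ball exactly when
$$\mathcal E(u):=\bar\partial u+q(u)=0,\qquad q(u)=\big(-\rho_a^j(f)\alpha^a,\ \tfrac12C_{ab}^c(f)\,\alpha^a\wedge\alpha^b\big).$$
Since the coefficients are holomorphic, the chain rule gives $\bar\partial q(u)=q'_u(\bar\partial u)$ for a pointwise linear operator $q'_u$. The identity $d_L^2=0$ says that $q'_u(q(u))=0$.

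**Step 2: a local retraction onto solutions.** Kohn's solution of the $\bar\partial$-Neumann problem on the ball [CS, Chs. 4–5] gives an operator $P$ with $\bar\partial P+P\bar\partial=1$ in positive degrees. It is bounded between the Sobolev spaces $W^\mu\to W^{\mu+1/2}$ for all $\mu\ge0$. We work with $\mu>N+1$. After subtracting a constant, we may assume that $(P\beta)(0)=0$ for all $(0,1)$-forms $\beta$.

Put $\Phi(u)=u+Pq(u)$. By Step 1,
$$\bar\partial\Phi(u)=(1-Pq'_u)\,\mathcal E(u). \tag{4}$$
At a constant $u=(x,0)$, both $d\Phi$ and $1-Pq'_u$ are triangular with identity diagonal. So near such a constant in $W^\mu$, the map $\Phi$ is a diffeomorphism. For smooth $u$ there, $\mathcal E(u)=0$ if and only if $\bar\partial\Phi(u)=0$.

The equation $u=\Phi(u)-Pq(u)$ and the gain of half a derivative show that $\Phi^{-1}$ preserves smoothness. At a smooth $u$, the operator $d\Phi$ is an injective compact perturbation of the identity on every higher Sobolev space, so it is invertible there. Hence $\Phi^{-1}$ also preserves smooth families.

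For smooth $u$ near a constant, define
$$\mathcal R(u)=\Phi^{-1}\big((1-P\bar\partial)\Phi(u)\big).$$
The operator $1-P\bar\partial$ is a projection onto the $\bar\partial$-closed forms. So $\mathcal R(u)$ is a holomorphic ball, $\mathcal R$ fixes holomorphic balls, and $\mathcal R$ preserves $f(0)$. By the linearization of (4), the derivative of $\mathcal R$ at a constant fixes the solutions of the linearized equation.

**Step 3: gluing.** Choose sections $A_1,\dots,A_N$ spanning $L|_S$, with $N\ge2$. Call an open set $U\subset S$ *good* if there is a smooth family of holomorphic balls, indexed by $(x,r)$ in a neighbourhood of $U\times\{0\}$ in $U\times\mathbb R$, with $f(0)=x$ and
$$f(w)=x+2r\operatorname{Re}\sum_j\bar w^j\rho(A_j(x))+O(r^2),\qquad\lambda(Y_j)=rA_j(x)+O(r^2). \tag{5}$$
In a chart, let $u^{\rm lin}$ be given by (5) without the error terms. Its $r$-derivative solves the linearized equation.

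Let $U$ be good, with family $u^{\rm old}$. Let $\chi:S\to[0,1]$ be smooth and supported in one chart. Over that chart, use the family
$$\mathcal R\big((1-\chi(x))u^{\rm old}+\chi(x)u^{\rm lin}\big),$$
and outside $\operatorname{supp}\chi$ keep $u^{\rm old}$. By Step 2 the two definitions agree on the overlap for small $r$, and they satisfy (5). Hence $U\cup\operatorname{int}\{\chi=1\}$ is good.

Starting from the empty set, finitely many steps show that $S$ is good. Since $\operatorname{Re}L=E$, the linear term of $f$ in (5) is surjective onto $T_xM$. Any sufficiently small $r>0$ therefore gives the required family. ∎

**Proposition 7.** *There exist a complex vector bundle $V\to S$, a neighbourhood $Z$ of its zero section, a submersion $\psi:Z\to M$ and a complex 1-form $\gamma$ on $Z$ with the following properties.*

1. *On the zero section, $\psi$ is the inclusion of $S$ and $\gamma$ pulls back to zero.*
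2. *The Dirac structure*
$$D=\{Y+\psi^*\xi-\iota_Yd\gamma:\ \psi_*Y+\xi\in L\}$$
*contains the bundle $K$ of vertical $(0,1)$-vectors.*
3. *The map $\theta:V\to\ell^*$ given by $\theta(w)(X+\xi)=\xi(\psi_*w)+d\gamma(w,X)$ is complex linear and surjective.*

*Proof.* First work on $S\times\mathbb B$, with $\psi(x,w)=f_x(w)$. Write $\lambda(Y_j)=\psi_*Y_j+\xi_j$ and $\eta_j=\psi^*\xi_j$. The sections $Y_j+\eta_j$ lie in the pullback Dirac structure $\psi^!L$. As a Lie algebroid, $\psi^!L$ is the pullback algebroid of $L$. Since $\lambda$ is a morphism, these sections commute. Thus
$$\eta_j(Y_k)=-\eta_k(Y_j),\qquad\mathcal L_{Y_j}\eta_k=\iota_{Y_k}d\eta_j. \tag{6}$$

We seek $\gamma$ with $\iota_{Y_j}d\gamma=\eta_j$. Evaluating the second equation of (6) on $Y_l$ shows that the fibrewise $(0,2)$-form $\eta_j(Y_k)$ is $\bar\partial$-closed. Applying $P$ fibrewise gives a 1-form $\gamma_1$ with $d\gamma_1(Y_j,Y_k)=\eta_j(Y_k)$.

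The forms $\eta_j'=\eta_j-\iota_{Y_j}d\gamma_1$ still satisfy (6), and they annihilate $K$. Hence $\mathcal L_{Y_j}\eta_k'=\mathcal L_{Y_k}\eta'_j$. Apply $P$ again, with coefficients in $T^*_{x,\mathbb C}S\oplus\operatorname{span}(dw^j)$. This gives a 1-form $\gamma_2$ annihilating $K$ with
$$\eta_j'=\mathcal L_{Y_j}\gamma_2=\iota_{Y_j}d\gamma_2 .$$
Let $\gamma$ be $\gamma_1+\gamma_2$ minus the pullback of its restriction to $S\times\{0\}$. Then properties 1 and 2 hold.

Now set $V=\mathbb C^N\oplus T^*_{\mathbb C}S$. Pull back $\psi$ and $\gamma$, and add the tautological 1-form of $T^*_{\mathbb C}S$ to $\gamma$. Properties 1 and 2 persist.

The covector part of any element of $D$ annihilates $K$, so $\theta$ is complex linear. Suppose that $X+\xi\in\ell$ annihilates the image of $\theta$. Testing on $T^*_{\mathbb C}S$ gives $X=0$. Testing on $\mathbb C^N$ then gives $\xi=0$, because each $f_x$ is a submersion. So $\theta$ is surjective. ∎

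Choose a complex subbundle of $V$ on which $\theta$ is an isomorphism, and identify it with $\ell^*$ by $\theta$. A small $s\in\Omega^1(\ell)$ is then a section of $Z$, and it defines the prebrane
$$c(s)=(\psi\circ s,\ s^*\gamma).$$
Write $c(s)=(f,a)$. The assignment
$$f_*X+\xi\longmapsto s_*X+\nu,\qquad\nu=\psi^*\xi-\iota_{s_*X}d\gamma, \tag{7}$$
identifies $\ell_{c(s)}$ with $D\cap\big(T_{\mathbb C}s(S)\oplus N^*_{\mathbb C}s(S)\big)$, because $s^*\nu=f^*\xi-\iota_Xda$. For $s=0$ it is an isomorphism of Lie algebroids, since $D$ is isomorphic to the pullback algebroid of $L$. So Section 3 applies to $(Z,D,S)$.

Let $D_s$ be the pullback of $D$ by fibrewise translation by $s$, and put $m(s)=m(D_s)$.

**Lemma 8.** *The prebrane $c(s)$ is compatible if and only if $m(s)=0$. The value $m(s)(x)$ is a smooth function of the 1-jet $j^1_xs$, holomorphic for each fixed $x$. The linearization of $m$ at $0$ is $d_\ell$.*

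*Proof.* The first and last assertions follow from (7) and Lemma 5(1), (2).

For holomorphy, take local coordinates $x$ on $S$ and complex linear fibre coordinates $w$. We have $K\subset D\subset K^\perp$, and $K^\perp/K$ has the frame $\partial_x,\partial_w,dx,dw$. Since $\partial_{\bar w}\in\Gamma(D)$, differentiation by $\partial_{\bar w}$ preserves sections of $D$. So $D/K$, viewed as a map to a Grassmannian, is holomorphic in $w$.

Translation by $s$ preserves $K$. It acts on $K^\perp/K$ by a matrix that is complex affine in $\partial s/\partial x$, as is its inverse. Hence the subspace $(D_s)_{(x,0)}$ depends holomorphically on $j^1_xs$, and so does its graph coordinate $\varepsilon$. ∎

## 5. The Kuranishi family

Choose metrics. Let $\Pi$ and $G$ be the harmonic projection and the Green operator of $\Omega^\bullet(\ell)$, and identify $H^\bullet(\ell)$ with the harmonic forms. Fix $0<\alpha<1$.

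By Lemma 8, $m:C^{2,\alpha}\to C^{1,\alpha}$ is holomorphic near $0$. Therefore
$$\Psi(s)=\Pi s+d_\ell Gd_\ell^*s+Gd_\ell^*m(s)$$
is a holomorphic map of $C^{2,\alpha}$ near $0$, with derivative the identity. For small $t\in H^1(\ell)$, put
$$s_t=\Psi^{-1}(t),\qquad\kappa(t)=\Pi\,m(s_t).$$
Then $\kappa$ is holomorphic, $\kappa(0)=0$ and $d\kappa(0)=0$. By the Hodge decomposition, $s_t$ is the unique small solution of
$$\Pi s=t,\qquad d_\ell^*s=0,\qquad d_\ell^*m(s)=0 .$$
In particular it solves the elliptic system $d_\ell^*m(s)+d_\ell d_\ell^*s=0$. So $s_t$ is smooth. Elliptic regularity makes $d\Psi$ invertible at $s_t$ on every $C^{r,\alpha}$ with $r\ge2$, so $s_t$ is a smooth family.

**Proposition 9.** *Near $0$, the map $t\mapsto s_t$ identifies $\kappa^{-1}(0)$ with $\{s: d_\ell^*s=0,\ m(s)=0\}$.*

*Proof.* Only one point remains to be checked: $\kappa(t)=0$ must imply that $m=m(s_t)$ vanishes. We have $\Pi m=0$ and $d_\ell^*m=0$. The elliptic estimate and Lemma 5(3) give
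$$\|m\|_{W^1}\le C\|d_\ell m\|_{L^2}\le C'\|s_t\|_{C^2}\|m\|_{W^1}.$$
So $m=0$ when $t$ is small. ∎

Define
$$b_t=R(c(s_t)).$$
Theorem A(1) now follows from Lemmas 2, 4 and 8 and Proposition 9. For the Kodaira–Spencer map, note that $s_t=t+O(|t|^2)$ and that the derivative of $c$ at $0$ in a direction $w$ has class $[\theta(w)]$.

## 6. Completeness and uniqueness

**Proposition 10.** *There is a neighbourhood $\mathcal V$ of $b_0$ among all prebranes such that each $b\in\mathcal V$ is carried by a move to $c(s(b))$, with $d_\ell^*s(b)=0$. The move is joined to the trivial one by a smooth path of moves. These data depend continuously on $b$, depend smoothly on parameters, and are trivial at $b_0$. Moreover, $s(c(s))=s$ for small $s$ with $d_\ell^*s=0$.*

*Proof.* **Step 1: a family of moves.** For $\eta\in T_x^*S$, choose a real 1-form $\tilde\eta$ on $M$ with $\tilde\eta(x)=p^*\eta$. Choose it linear in $\eta$, smooth in $x$, and supported in a fixed compact set.

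Let $b=(f,a)$ and $z=(v,\eta)\in T_xS\oplus T_x^*S$. Let $F_\sigma(z)$ be the integral curve of $\rho(J\tilde\eta)$ starting at $f(\exp_xv)$. Let $\xi_\sigma(z)$ be the covector part of $(J+i)\tilde\eta$ at $F_\sigma(z)$. On the total space of $TS\oplus T^*S$, define
$$\Theta=\exp^*a+\int_0^1F_\sigma^*\xi_\sigma\,d\sigma .$$
For a small section $z=(v,\eta)$, put $b^z=(F_1\circ z,\ z^*\Theta)$.

If $z$ is smooth, then $b^z$ is obtained from $b$ by a move. First reparametrize by $\exp v$. Next, the covectors $\widetilde{\eta(x)}$ at $F_\sigma(z(x))$ form a real covector field along the embedding $F_\sigma\circ z$. Extend it to a compactly supported form $\zeta_\sigma$ on $M$, smoothly in $\sigma$ and in parameters, using $p$ and a cutoff. Then apply the $L$-path with velocity $(J+i)\zeta_\sigma$.

We will solve for $(s,z)$ the equations
$$\psi\circ s=F_1\circ z,\qquad s^*\gamma-z^*\Theta\ \text{ is exact},\qquad d_\ell^*s=0. \tag{8}$$

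**Step 2: Banach spaces.** Take $s,z\in C^{2,\alpha}$. Using exponential coordinates, regard the first equation as taking values in $C^{2,\alpha}(TM|_S)$. The third takes values in the $C^{1,\alpha}$ functions of mean zero.

For the second, put $\beta=s^*\gamma-z^*\Theta$ and use de Rham Hodge theory to write it as
$$\mathrm{harm}(\beta)+d^*G_{\rm dR}\,d\beta=0 .$$
The form $d\beta=s^*d\gamma-z^*d\Theta$ contains only first derivatives of $(s,z)$. So the left side is a smooth map into the coclosed $C^{2,\alpha}$ forms, and no derivative is lost. All three maps, and their derivatives, depend continuously on $b$.

**Step 3: the linearization.** At $b=b_0$ and $(s,z)=0$, the first two equations linearize, modulo exact forms, to the real bundle map
$$\Lambda:\ell^*\oplus TS\oplus T^*S\to TM|_S\oplus T^*_{\mathbb C}S,$$
$$\Lambda(s,v,\eta)=\big(\psi_*s,\ \iota_sd\gamma|_{TS}\big)-(v,0)-\mathrm{pr}\big((J+i)p^*\eta\big).$$
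By (1) and the definition of $\theta$, we have $\mathrm{ks}\,\Lambda(s,v,\eta)=s$. If $\Lambda(s,v,\eta)=0$, then $s=0$. The imaginary part of the second component then gives $\eta=0$, and the first component gives $v=0$. Both bundles have real rank $2n+2\dim S$, so $\Lambda$ is an isomorphism.

The inhomogeneous linearized system is
$$\Lambda(s,z)=y+(0,dh),\qquad d_\ell^*s=y' .$$
It reduces to $d_\ell^*d_\ell h=y'-d_\ell^*\mathrm{ks}(y)$. By Lemma 1 this has a solution $h\in C^{3,\alpha}$, unique up to a constant. So the linearization is invertible. The implicit function theorem gives a unique small solution of (8) for each $b$ near $b_0$.

**Step 4: regularity.** Differentiate the first equation of (8), replace the second by $s^*d\gamma=z^*d\Theta$, and keep the third. This is a first-order system with smooth coefficients.

Consider its symbol at the origin, at a real covector $\zeta\ne0$. An element of the kernel satisfies $\Lambda(s,z)=(0,c\zeta)$ for some $c\in\mathbb C$, so $s=c\rho^*\zeta$. The symbol of $d_\ell^*$ gives $c|\rho^*\zeta|^2=0$, so $c=0$. Thus the symbol is injective, and it stays injective at small solutions.

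By elliptic regularity the solutions are smooth, and the linearization at each of them is invertible on every $C^{r,\alpha}$ with $r\ge2$. The implicit function theorem in these spaces gives continuity in $C^\infty$ and smoothness in parameters.

We have obtained $c(s)=b^z+(0,dh)$. The required path of moves is $\sigma\mapsto b^{\sigma z}+(0,\sigma\,dh)$. If $b=c(s)$ and $d_\ell^*s=0$, then $(s,0)$ solves (8), which proves the last assertion. ∎

**Lemma 11.** *Let $s$ be small and $c(s)$ compatible. Then the map*
$$\ker d_\ell^*\to Q_{c(s)},\qquad w\mapsto\big[\mathrm{ks}(dc_s(w))\big],$$
*is complex linear and injective.*

*Proof.* Cartan's formula gives
$$\mathrm{ks}(dc_s(w))=\theta_s(w)+d_{c(s)}(\gamma(w)),$$
where $\theta_s(w)(f_*X+\xi)=\nu(w)$ and $\nu$ is as in (7). Since $\nu$ annihilates $K$, the bundle map $\theta_s:\ell^*\to\ell_{c(s)}^*$ is complex linear.

Identify $\ell_{c(s)}$ with $\ell$ by Lemma 5(1). Then $\theta_s$ differs from the identity by $O(\|s\|_{C^1})$, and the two anchors differ by the same order. So $d_s:=\theta_s^{-1}d_{c(s)}$ satisfies
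$$|d_sh-d_\ell h|\le C\|s\|_{C^1}|dh| .$$
Suppose that $w=d_sh$ and $d_\ell^*w=0$. Then $w$ is $L^2$-orthogonal to $d_\ell h$, so Lemma 1 gives
$$\|d_\ell h\|^2=(d_\ell h-d_sh,\ d_\ell h)\le C'\|s\|_{C^1}\|d_\ell h\|^2 .$$
For small $s$, this forces $h$ to be constant and $w=0$. ∎

**Proof of Theorem A(2)–(4).** Shrink $\mathcal V$ so that Proposition 9 and Lemma 11 apply to each $s(b)$, and so that the paths of Proposition 10 lie in the domain of $R$. For compatible $b\in\mathcal V$, put $T(b)=\Pi s(b)$. Since $c(s(b))$ is compatible, Proposition 9 gives $s(b)=s_{T(b)}$ and $\kappa(T(b))=0$.

Let $b_y$ be a smooth family of compatible prebranes in $\mathcal V$. By Lemmas 2 and 11, $[\mathrm{ks}(\partial_yb_y)]$ is the image of $\partial_ys(b_y)$ under an injective complex linear map that does not depend on the direction $\partial_y$. This has two consequences. First, $T$ is constant along every path with vanishing Kodaira–Spencer classes, and in particular along Hamiltonian isotopies. Second, the Kodaira–Spencer maps are complex linear exactly when $y\mapsto s(b_y)$ is holomorphic. That is equivalent to $y\mapsto T(b_y)$ being holomorphic, which proves (4).

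Shrink $W$ so that the paths of Lemma 4 from $c(s_t)$ to $b_t$ lie in $\mathcal V$. For $t\in\mathcal M$ these paths have vanishing classes, by Lemma 2. So $T(b_t)=T(c(s_t))=t$. Let $\mathcal U$ be the set of branes $b\in\mathcal V$ with $T(b)\in W$. This proves (2).

Finally, let $b\in\mathcal U$, and apply $R$ to the path from $b$ to $c(s(b))$. The result is a path of branes from $R(b)=b$ to $b_{T(b)}$. Its classes vanish by two applications of Lemma 2, so it is a Hamiltonian isotopy by Lemma 3. It depends continuously on $b$ and is constant for $b=b_0$. This proves (3). ∎

## 7. Proof of Theorem B

Let $A$ be a complex local Artin algebra with maximal ideal $\mathfrak m$. An *$A$-prebrane* consists of a homomorphism
$$f^*:C^\infty(M,\mathbb C)\to C^\infty(S,\mathbb C)\otimes A$$
lifting restriction to $S$, and a form $a\in\Omega^1(S,\mathbb C)\otimes\mathfrak m$. The formulas of Sections 2 and 3 extend by finite Taylor expansion.

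Two $A$-prebranes that agree modulo $\mathfrak m^j$ differ, modulo $\mathfrak m^{j+1}$, by an element
$$\delta\in\Gamma(T_{\mathbb C}M|_S\oplus T^*_{\mathbb C}S)\otimes\mathfrak m^j/\mathfrak m^{j+1}.$$
Since $\mathrm{pr}$ is onto, induction shows that every $A$-prebrane has the form $gb_0$, with $g$ the flow of an element of $\Gamma(E_{\mathbb C})\otimes\mathfrak m$.

Call $b$ *compatible* if every section of $\ell$ lifts to a section of $\tau_b\cap f^*L$. Apply Section 3 with $Z=M$, $D=L$ and $C=\bar L$. By Lemma 5(1) and Nakayama's lemma,
$$gb_0\text{ is compatible}\iff m(g^{-1}L)=0. \tag{9}$$
For a real prebrane over a real Artin algebra, compatibility is equivalent to $J$-invariance of $\tau_b$. Indeed, lifts of $\ell$ and their conjugates generate $\tau_b$, and conversely a $J$-invariant $\tau_b$ splits into eigenspaces.

A move over $A$ uses flows of elements of $\Gamma(L)\otimes\mathfrak m$ and $\Gamma(T_{\mathbb C}S)\otimes\mathfrak m$, together with exact forms. Let $\mathrm{Def}(A)$ be the set of compatible $A$-prebranes modulo moves.

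**Proof of B(1).** Let $A'\to A$ be a small extension of real Artin algebras, with kernel $I$. Let $gb_0$ be a brane over $A$, with $g$ real. Lift $g$ to a real $g'$ over $A'$. By (9),
$$m'=m(g'^{-1}L)\in\Omega^2(\ell)\otimes_{\mathbb R}I .$$
Since $\mathfrak m'I=0$, Lemma 5(3) gives $d_\ell m'=0$.

All other lifts of the pair $gb_0$ arise by composing $g'$ with the flow of some $e\in\Gamma(E)\otimes I$. By Lemma 5(2), this changes $m'$ by $d_\ell(\langle e,\cdot\rangle|_\ell)$. The pairing $E|_S/\tau\to\ell^*$ is a real isomorphism, so every exact form occurs. Hence $[m']\in H^2(\ell)\otimes I$ is independent of the lift, and it vanishes exactly when the brane lifts. Compactness was not used. ∎

**Lemma 12.** *Let $b,b'$ be $A$-prebranes that agree modulo $\mathfrak m^j$, with difference $\delta$.*

1. *If $\mathrm{ks}(\delta)$ is $d_\ell$-exact, a move makes them agree modulo $\mathfrak m^{j+1}$.*
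2. *If they are compatible and related by a move, then $\mathrm{ks}(\delta)$ is $d_\ell$-exact.*

*Proof.* The first assertion follows from (1) and $\ell^\perp=L+\tau_{\mathbb C}$.

For the second, write $b'=\phi^*(kb)+(0,dh)$. Suppose that $k$ and $\phi$ are trivial modulo $\mathfrak m^i$, where $i\le j$. Then so is $dh$. Let $e$, $v$ and $dh_0$ be their terms of order $i$. If $i=j$, then $\mathrm{ks}(\delta)=d_\ell h_0$ and we are done.

If $i<j$, then $\mathrm{pr}(e)+(v,dh_0)=0$. Applying $\mathrm{ks}$ gives $d_\ell h_0=0$, so $dh_0=0$ by Lemma 1. Hence $e$ lies in $\ell$ along $S$, with anchor $-v$.

Since $b$ is compatible, $e$ lifts to some $e'\in\Gamma(L)\otimes\mathfrak m^i$ that lies in $\tau_b$ along $f$. The flow of $e'$ changes $b$ only by an exact form and by a reparametrization with leading term $-v$. So we may compose $k$ with the inverse of this flow and compensate in $\phi$ and $h$. The new $k$ and $\phi$ are trivial modulo $\mathfrak m^{i+1}$. Repeat until $i=j$. ∎

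**Proof of B(2) and B(3).** We map three functors to $\mathrm{Def}$.

*(a) The germ $\mathcal M$.* For $s\in\Omega^1(\ell)\otimes\mathfrak m$, define $c(s)$ by substituting $w=s$, $\bar w=0$ into the Taylor expansions of $\psi$ and $\gamma$. By (7) and the proof of Lemma 8, $c(s)$ is compatible exactly when the Taylor series of $m$ vanishes at $s$.

Proposition 9 also holds over $A$. Indeed, suppose that $\Pi m=0$, $d_\ell^*m=0$ and $m\equiv0$ modulo $\mathfrak m^j$. Lemma 5(3) gives $d_\ell m\equiv0$ modulo $\mathfrak m^{j+1}$, and hence $m\equiv0$ modulo $\mathfrak m^{j+1}$. So the $A$-points of $(\mathcal M,0)$ are the $s$ with $d_\ell^*s=0$ and $c(s)$ compatible. Send such an $s$ to $c(s)$.

*(b) Real branes.* Hamiltonian flows are moves, so there is a map $\mathrm{Def}_{\mathbb R}(A)\to\mathrm{Def}(A\otimes\mathbb C)$.

*(c) The homotopy fibre.* Let $\mathfrak l=\Omega^\bullet(L)[1]=\Gamma(\wedge^\bullet\bar L)[1]$ be the differential graded Lie algebra of [LWX]. Let $\mathfrak i$ be the kernel of restriction to $\ell$. As an ideal for the wedge product, $\mathfrak i$ is generated by the functions vanishing on $S$ and the sections lying in $\bar\ell$ along $S$. It is closed under $d_L$ and under the bracket, because $\ell$ and $\bar\ell$ are subalgebroids.

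By Manetti [Ma] and Fiorenza–Manetti [FM], the mapping cone of $\mathfrak i\subset\mathfrak l$ carries an $L_\infty$ structure, the homotopy fibre. Its deformation functor is
$$\exp(d_L\mathfrak l^{-1}\otimes\mathfrak m)\ \big\backslash\ \{e^x: x\in\mathfrak l^0\otimes\mathfrak m,\ e^{-x}*0\in\mathfrak i^1\otimes\mathfrak m\}\ \big/\ \exp(\mathfrak i^0\otimes\mathfrak m),$$
where $*$ is the gauge action. The cone is quasi-isomorphic to $(\mathfrak l/\mathfrak i)[-1]=\Omega^\bullet(\ell)$. Homotopy transfer therefore gives an $L_\infty$ structure on $\Omega^\bullet(\ell)$ with the same functor.

The graph of a Maurer–Cartan element $\varepsilon$ has Lie algebroid differential $d_L+[\varepsilon,\cdot]$ [LWX]. By the computation in Lemma 5(2), $e^x$ thus acts on graphs as the flow $g_x$ of $-x$. By (9), the condition on $x$ says exactly that $g_xb_0$ is compatible. Moreover, $d_Lh\in\Gamma(L)+dh$, and flows of $\mathfrak i^0$ only reparametrize $b_0$. So $e^x\mapsto g_xb_0$ defines a map to $\mathrm{Def}$.

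*Surjectivity.* In each of the three cases, the Kodaira–Spencer forms of the allowed first-order variations surject onto $\Omega^1(\ell)/d_\ell\Omega^0(\ell)$. By Lemma 12(1) and induction on $j$, every $A$-prebrane is related by a move to one of the stated form. Moves preserve compatibility, so all three maps are onto.

*Injectivity.* Take two representatives with the same image that agree modulo $\mathfrak m^j$. By Lemma 12(2), their difference in order $j$ has exact Kodaira–Spencer form.

- In (a), the difference is exact and coclosed, so it is zero.
- In (b), the difference $\delta$ is real, with $\mathrm{ks}(\delta)=d_\ell h$. Extend $h$ to $M$. As in Lemma 3, $\delta-\mathrm{pr}(e_h)$ is an infinitesimal reparametrization.
- In (c), the difference lies in $d_L\mathfrak l^{-1}+\mathfrak i^0$.

In each case an equivalence in the source makes the representatives agree modulo $\mathfrak m^{j+1}$. By induction, all three maps are injective.

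It follows that $\widehat{\mathcal O}_{\mathcal M,0}$ is independent of the choices. Analytic germs with isomorphic completed local rings are isomorphic [Ar], so $(\mathcal M,0)$ is independent of them too. ∎

## 8. Consequences

**Corollary C.** *Let $b_0$ be a compact connected brane, and put $h^i=\dim H^i(\ell)$.*

1. *We have $h^1-h^2\le\dim_0\mathcal M\le h^1$. If $h^2=0$, then $\mathcal M$ is smooth. If $h^1=0$, then every nearby brane is Hamiltonian isotopic to $b_0$.*
2. *A class in $H^1(\ell)$ that extends to a formal deformation over $\mathbb R[[y]]$ is tangent to a smooth path of branes.*
3. *If $h^2=0$, then every generalized complex structure $J'$ that has the same $H$ and is close enough to $J$ has a brane near $b_0$.*

*Proof.* (1) is immediate from Theorem A.

(2) By Theorem B, the formal deformation gives a formal arc in $\mathcal M$. Artin approximation [Ar] gives a convergent arc $t(y)$ with the same linear term. Take $b_{t(y)}$ for real $y$.

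(3) Identify $M$ with the normal bundle $NS$. Identify real sections $r=(\nu,a)$ of $NS\oplus T^*S$ with $\Omega^1(\ell)$ by $\mathrm{ks}$. Let $g_r$ be the pair formed by translation by $\nu$ and the form $p^*a$. Put $m(r)=m(g_r^{-1}L')$, where $L'$ is the $+i$-eigenbundle of $J'$. This is a first-order operator in $r$. For $L'=L$, its linearization at $0$ is $d_\ell$.

Form $\Psi$ as in Section 5. The real implicit function theorem solves $\Psi(r)=0$ for $L'$ near $L$. The solution is smooth and satisfies $d_\ell^*m(r)=0$. Also $\Pi m(r)=0$, since $h^2=0$. The graph coordinate of $g_r^{-1}L'$ is $C^1$-small along $S$, so the estimate in Proposition 9 gives $m(r)=0$. Thus $g_rb_0$ is a brane for $J'$. ∎

**Example: all singularities occur.** Let $(Y,0)\subset(\mathbb C^d,0)$ be defined by holomorphic functions $f_1,\dots,f_k$. Near the origin of $\mathbb C^d\times\mathbb C^{2k}$, the bivector
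$$\pi=\sum_jf_j(z)\,\partial_{p_j}\wedge\partial_{q_j}$$
is holomorphic Poisson, and the origin is a brane for $L=T^{0,1}\oplus\operatorname{graph}\pi$. The data $\psi=\mathrm{id}$, $\gamma=0$ satisfy Proposition 7. With $C=T^{1,0}\oplus T^{*0,1}$ we get $m(s)=-\pi(s)$, and the condition $d_\ell^*s=0$ is empty. So
$$(\mathcal M,0)\cong(Y\times\mathbb C^{2k},0).$$
Up to a smooth factor, every complex analytic germ is therefore a local moduli space of branes.

## References

[AB] M. Abouzaid, M. Boyarchenko, *Local structure of generalized complex manifolds*, J. Symplectic Geom. 4 (2006).

[Ar] M. Artin, *On the solutions of analytic equations*, Invent. Math. 5 (1968).

[Ba] M. Bailey, *Local classification of generalized complex structures*, J. Differential Geom. 95 (2013); arXiv:1201.4887.

[BG1] M. Bailey, M. Gualtieri, *Local analytic geometry of generalized complex structures*, arXiv:1403.6909.

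[BG2] M. Bailey, M. Gualtieri, *Integration of generalized complex structures*, J. Math. Phys. 64 (2023).

[BM] R. Bandiera, M. Manetti, *On coisotropic deformations of holomorphic submanifolds*, arXiv:1301.6000.

[CG] G. Cavalcanti, M. Gualtieri, *Stable generalized complex structures*, arXiv:1503.06357.

[Co] B. Collier, *Deformations of generalized complex branes*, arXiv:1403.2970.

[CS] S.-C. Chen, M.-C. Shaw, *Partial Differential Equations in Several Complex Variables*, AMS/IP, 2001.

[FM] D. Fiorenza, M. Manetti, *$L_\infty$ structures on mapping cones*, Algebra Number Theory 1 (2007).

[FZ] Y. Frégier, M. Zambon, *Simultaneous deformations and Poisson geometry*, Compos. Math. 151 (2015).

[Gu] M. Gualtieri, *Generalized complex geometry*, Ann. of Math. 174 (2011).

[KM] P. Koerber, L. Martucci, *Deformations of calibrated D-branes in flux generalized complex manifolds*, arXiv:hep-th/0610044.

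[KO] A. Kapustin, D. Orlov, *Remarks on A-branes, mirror symmetry, and the Fukaya category*, arXiv:hep-th/0109098.

[Ko] K. Kodaira, *A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds*, Ann. of Math. 75 (1962).

[Ku] M. Kuranishi, *On the locally complete families of complex analytic structures*, Ann. of Math. 75 (1962).

[KZ1] C. Kirchhoff-Lukat, M. Zambon, *Moduli spaces of spacefilling branes in symplectic 4-manifolds*, 2025.

[KZ2] C. Kirchhoff-Lukat, M. Zambon, *Coisotropic branes in symplectic manifolds*, arXiv:2507.08620.

[LWX] Z.-J. Liu, A. Weinstein, P. Xu, *Manin triples for Lie bialgebroids*, J. Differential Geom. 45 (1997).

[Ma] M. Manetti, *Lie description of higher obstructions to deforming submanifolds*, Ann. Sc. Norm. Super. Pisa Cl. Sci. 6 (2007).

[Ro] D. Roytenberg, *Quasi-Lie bialgebroids and twisted Poisson manifolds*, Lett. Math. Phys. 61 (2002).

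[To] A. G. Tortorella, *The deformation $L_\infty$ algebra of a Dirac–Jacobi structure*, arXiv preprint, November 2021.
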